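# A determinantal proof of the Ein–Lazarsfeld nonvanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Ein–Lazarsfeld theorem on the nonvanishing of asymptotic syzygies, for every projective variety and in every characteristic. We write down a Koszul cycle whose coefficients are $q\times q$ minors. One monomial of one coefficient shows that it is not a boundary.

## 1. Introduction

Let $X$ be a projective variety (reduced and irreducible) of dimension $n$ over an algebraically closed field $k$. All divisors are Cartier. We regard $H^0(D)=H^0(X,\mathcal O_X(D))$ as a subspace of the function field $F=k(X)$.

For divisors $B$ and $L$, put $V=H^0(L)$. The space $K_{p,q}(X,B;L)$ of $p$-th syzygies of weight $q$ is the homology of the Koszul complex

$$
\Lambda^{p+1}V\otimes H^0(B+(q-1)L)\xrightarrow{\ \partial\ }\Lambda^{p}V\otimes H^0(B+qL)\xrightarrow{\ \partial\ }\Lambda^{p-1}V\otimes H^0(B+(q+1)L).
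$$

Equivalently, it is the space of generators of degree $p+q$ in the $p$-th term of the minimal free resolution of $\bigoplus_i H^0(B+iL)$ over $\operatorname{Sym}V$ [G].

**Theorem 1.** *Let $A$ be an ample divisor on $X$, and let $P$ and $B$ be arbitrary divisors. Put $L_d=dA+P$ and $r_d=h^0(L_d)-1$. Fix $1\le q\le n$. There are constants $C_1,C_2>0$ such that, for all sufficiently large $d$,*

$$
K_{p,q}(X,B;L_d)\neq 0\qquad\text{whenever}\qquad C_1d^{\,q-1}\le p\le r_d-C_2d^{\,n-q}.
$$

The main theorem of Ein and Lazarsfeld is [EL, Theorem A], with a twisted form in [EL, Theorem 4.1]. It gives this nonvanishing for smooth $X$ with the upper bound $r_d-C_2d^{n-1}$. It gives the upper bound $r_d-C_2d^{n-q}$ when $H^i(X,\mathcal O_X(B))=0$ for $0<i<n$. Theorem 1 contains both assertions.

### Previous proofs

- **Ein and Lazarsfeld** [EL] use secant planes, the cohomology of exterior powers of kernel bundles, and induction on dimension. They treat $q=1$ separately and obtain the second range by duality. Zhou adapted this argument to singular varieties (see [EL, Remark 4.2]) and made it effective for adjoint divisors [Z].

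- **Ein, Erman and Lazarsfeld** [EEL] gave the simplest argument I know of, a computation with monomials. It first divides by a regular sequence. It therefore covers only arithmetically Cohen–Macaulay $X$ (or Cohen–Macaulay modules), with $L_d=\mathcal O_X(d)$. They remark that they do not know how to write down a nonzero class in the original Koszul complex, even for $K_{3d-2,2}(\mathbf P^2;\mathcal O(d))$.

- **Park** [P2] proved the strongest known statement for smooth $X$. The $p$ with $K_{p,q}\ne0$ form an interval whose left end has order $d^{q-1}$. Its right end is $r_d-q+1$ if $q\ge 2$ and $H^{q-1}(X,\mathcal O_X(B))\ne0$, and is $r_d-\Theta(d^{n-q})$ otherwise. This implies Theorem 1 for smooth $X$. The proof uses his asymptotic vanishing theorem [P1], duality, and inductive lifting of syzygies from hypersurfaces.

### What is new

The main contribution is the proof, which is complete in §§2–3. It uses only Noether normalization, finite generation of modules of sections, and linear algebra. It needs no induction, higher cohomology, duality, smoothness or Cohen–Macaulay property, and it treats all $q$ at once. It does not recover Park's finer statements.

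From [EEL] I take the use of Noether normalization, the monomial $x_0^e(x_1\cdots x_q)^{m-1}$, and the idea of counting two sets of monomials attached to it. Two new points remove their hypotheses:

1. A determinantal formula gives cycles in the original Koszul complex, so no regular sequence is needed.
2. A single linear map to the polynomial ring detects these cycles, so the module of sections need not be free.

For $q=1$ the cycles are closely related to the Green–Lazarsfeld classes [G, Appendix]. The second point is modeled on Hochster's deduction of the monomial property from a splitting [H].

Section 4 gives three by-products: the Veronese theorem of [EL], a conjecture of [EEL] for standard graded algebras, and the exponential growth rate of the Betti numbers.

## 2. A cycle made of minors

Let $U$ be a $k$-vector space and $\varphi\colon U\to F$ a linear map. Contraction with $\varphi$ is the $F$-linear operator on $\Lambda^\bullet U\otimes_k F$ given by

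$$
\iota_\varphi(u_1\wedge\dots\wedge u_s)=\sum_{j}(-1)^{j-1}\,u_1\wedge\dots\wedge\widehat{u_j}\wedge\dots\wedge u_s\otimes\varphi(u_j).
$$

It depends $F$-linearly on $\varphi$ and satisfies $\iota_\varphi^2=0$. Hence any two contractions anticommute. The Koszul differential $\partial$ is contraction with the inclusion $V\subset F$.

**Lemma 2.** *Let $H$ be a divisor, let $x_1,\dots,x_q\in H^0(H)$, and let $g\in H^0(B+qH)$. Let $v_1,v_2,\dots$ be a basis of $V=H^0(L)$ whose first $p+q$ members can be written as*

$$
v_j=\sum_{i=1}^q x_i\,a_{ij},\qquad a_{ij}\in H^0(L-H)\qquad(1\le j\le p+q).
$$

*Suppose that*

$$
g\cdot\det(a_{ij})_{1\le i,j\le q}\ \notin\ \sum_{j\le q\ \text{ or }\ j>p+q}v_j\cdot H^0(B+(q-1)L).\tag{1}
$$

*Then $K_{p,q}(X,B;L)\ne0$.*

*Proof.* Let $U$ be the span of $v_1,\dots,v_{p+q}$, and let $\iota_i$ be contraction with the map $U\to F$, $v_j\mapsto a_{ij}$. Put

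$$
z=g\cdot\iota_1\iota_2\cdots\iota_q\,(v_1\wedge\dots\wedge v_{p+q}).
$$

The coefficients of $z$ are $\pm g$ times the $q\times q$ minors of $(a_{ij})$. They are sections of $(B+qH)+q(L-H)=B+qL$, so $z\in\Lambda^pV\otimes H^0(B+qL)$.

On $\Lambda^\bullet U\otimes F$ we have $\partial=\sum_i x_i\iota_i$. Since $\iota_i\,\iota_1\cdots\iota_q=0$ for each $i$, we get $\partial z=0$.

Now consider the coefficient of the basis element $\omega=v_{q+1}\wedge\dots\wedge v_{p+q}$. In $z$ it is, up to sign, the left side of (1). In a boundary $\partial y$, only the terms $v_j\wedge\omega\otimes h_j$ of $y$ with $j\le q$ or $j>p+q$ contribute to it. They contribute $\sum v_jh_j$, which lies in the right side of (1). So $z$ is not a boundary. ∎

*Example.* On $\mathbf P^1$ take $L=\mathcal O(2)$, $B=0$, $p=q=1$, $g=x_0$, and the basis $x_1^2,\ x_0x_1,\ x_0^2$. Then $z=x_0x_1\otimes x_0x_1-x_1^2\otimes x_0^2$ is the equation of the conic. Condition (1) says that $x_0x_1\notin\langle x_1^2,x_0^2\rangle$.

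## 3. Proof of Theorem 1

### Step 1. Choices independent of the degree

Choose $\ell\ge1$ such that $H=\ell A$ is very ample and there is a section $0\ne g\in H^0(B+qH)$. Choose $d_0\ge0$ such that $H^0(jA+P)\neq0$ for all $j\ge d_0$.

Every large $d$ can be written as $d=\ell m+j$ with $d_0\le j<d_0+\ell$, and then $L_d=mH+(jA+P)$. There are finitely many $j$, and $m\le d$. So it suffices to prove the theorem, with $m$ in place of $d$, for

$$
L=mH+Q,
$$

where $Q$ is a fixed divisor with a section $0\ne t\in H^0(Q)$.

Choose a base-point-free subspace $W\subset H^0(H)$ of dimension $n+1$, and put $T=\operatorname{Sym}W$. The morphism $X\to\mathbf P^n$ defined by $W$ is finite and surjective. Therefore

$$
M=\bigoplus_{i\ge0}H^0(Q+iH)\qquad\text{and}\qquad N=\bigoplus_{i\ge0}H^0(B+qQ+iH)
$$

are finitely generated, torsion-free, graded $T$-modules. Say $M$ is generated by $\mu$ homogeneous elements of degree at most $\delta$.

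The element $gt^q\in N_q$ is nonzero. Take a linear form on the $\operatorname{Frac}(T)$-vector space $N\otimes_T\operatorname{Frac}(T)$ that does not vanish on it, and clear denominators. This gives a $T$-linear map

$$
\lambda\colon N\to T\qquad\text{with}\qquad f:=\lambda(gt^q)\ne0.
$$

Since $k$ is infinite, we can choose a basis $x_0,\dots,x_n$ of $W$ such that $f(1,0,\dots,0)\neq0$. Then some pure power $x_0^e$, with $e\ge 0$, occurs in $f$ with nonzero coefficient.

None of these choices depends on $m$. From now on let $m>\delta+e$.

### Step 2. Two subspaces

Consider the monomial ideals

$$
I=(x_1,\dots,x_q),\qquad J=(x_0^{e+1},\ x_1^m,\dots,x_q^m,\ x_{q+1},\dots,x_n)
$$

of $T$. They define subspaces $V_I=(IM)_m$ and $V_J=(JM)_m$ of $V=H^0(L)=M_m$.

The space $V$ is spanned by the products of a generator $w$ of $M$ with a monomial of degree $m-\deg w$. In any one degree $\le m$, at most $(e+1)m^{q-1}$ monomials lie outside $J$, and at most $(m+1)^{n-q}$ lie outside $I$. Hence

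$$
c:=\operatorname{codim}V_J\le\mu(e+1)\,m^{q-1},\qquad c':=\operatorname{codim}V_I\le\mu\,(m+1)^{n-q}.\tag{2}
$$

Every monomial of degree greater than $e$ lies in $I$ or in $J$. Since $m-\delta>e$, it follows that $V_I+V_J=V$.

We will show that $K_{p,q}(X,B;L)\ne0$ whenever

$$
c\ \le\ p\ \le\ \dim V_I-q\ =\ h^0(L)-c'-q.\tag{3}
$$

By (2), this proves the theorem.

### Step 3. A basis

The sections $v_i=x_i^mt$, for $1\le i\le q$, are linearly independent and lie in $V_I\cap V_J$. Extend them to a basis of $V_I\cap V_J$, and then to a basis of $V_J$. Since $V_I+V_J=V$, there are $c$ vectors of $V_I$ that map to a basis of $V/V_J$. Insert them directly after $v_q$.

The result is a basis $v_1,v_2,\dots$ of $V$. Its first $\dim V_I$ members lie in $V_I$, and all its members except $v_{q+1},\dots,v_{q+c}$ lie in $V_J$. So for $p$ in the range (3):

- $v_j\in V_I=\sum_{i=1}^q x_i\,H^0(L-H)$ for $j\le p+q$;
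- $v_j\in V_J$ for $j\le q$ and for $j>p+q$.

By the first property we can write $v_j=\sum_i x_ia_{ij}$ as in Lemma 2. We take the block $(a_{ij})_{i,j\le q}$ to be diagonal, with entries $x_i^{m-1}t$.

### Step 4. One monomial

It remains to check (1), both sides of which live in $H^0(B+qL)=N_{qm}$.

Multiplication by a section of $B+(q-1)L$ is a $T$-linear map $M\to N$, so it carries $V_J$ into $JN$. By the second property in Step 3, the right side of (1) therefore lies in $JN$, and $\lambda$ maps it into $J$.

The left side of (1) is $(x_1\cdots x_q)^{m-1}gt^q$, and $\lambda$ maps it to $(x_1\cdots x_q)^{m-1}f$. This polynomial contains the monomial

$$
x_0^e\,(x_1\cdots x_q)^{m-1}\notin J.
$$

Since $J$ is a monomial ideal, the polynomial is not in $J$. So (1) holds, and Lemma 2 gives $K_{p,q}(X,B;L)\ne0$. ∎

## 4. By-products

Nothing in this section is needed for Theorem 1.

### 4.1. Veronese embeddings

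One more contraction gives [EL, Theorems B and 6.1], in the range of $d$ obtained in [EEL], now with explicit cycles in the original Koszul complex.

**Proposition 3.** *Let $1\le q\le n$, $b\ge0$ and $d\ge b+q+1$. Then $K_{p,q}(\mathbf P^n,\mathcal O(b);\mathcal O(d))\neq0$ for*

$$
\binom{d+q}{q}-\binom{d-b-1}{q}-q\ \le\ p\ \le\ \binom{d+n}{n}-\binom{d+n-q}{n-q}+\binom{n+b}{n-q}-q-1 .
$$

*Proof.* We work with $T=k[x_0,\dots,x_n]$ in place of $F$. Put $e=b+q$, let $J$ be as in Step 2 with $m=d$, and let $I'=(x_0^{d-e},x_1,\dots,x_q)$. Counting monomials shows that the stated range is

$$
\dim (T/J)_d\le p\le\dim I'_d-q-1.
$$

List the monomials of degree $d$ as $v_0,v_1,\dots$ in the following order:

1. $x_0^d,\dots,x_q^d$, which lie in $I'\cap J$;
2. the monomials outside $J$, which lie in $I'$ because $d>e$;
3. the remaining monomials of $I'$;
4. all the others.

For $0\le j\le p+q$ write $v_j=x_0^{d-e}a_{0j}+\sum_{i=1}^qx_ia_{ij}$ with $a_{0j}\in T_e$ and $a_{ij}\in T_{d-1}$ for $i\ge1$. Take the block $0\le i,j\le q$ to be diagonal. As in Lemma 2,

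$$
z=\iota_0\iota_1\cdots\iota_q(v_0\wedge\dots\wedge v_{p+q})\in\Lambda^pT_d\otimes T_{b+qd}
$$

is a cycle. Its coefficient on $v_{q+1}\wedge\dots\wedge v_{p+q}$ is $\pm x_0^e(x_1\cdots x_q)^{d-1}\notin J$. In a boundary that coefficient lies in $J$, because $v_j\in J$ for $j\le q$ and for $j>p+q$. ∎

### 4.2. Graded algebras

The conjecture that ends [EEL] predicts the range of Theorem 1 for graded algebras that need not be Cohen–Macaulay. Our proof gives it for all algebras generated in degree one, reduced or not.

**Proposition 4.** *Let $R$ be a standard graded algebra of Krull dimension $n+1$ over a field. Fix $b\in\mathbf Z$ and $1\le q\le n$. There are $C_1,C_2>0$ such that, for $d\gg0$ and $C_1d^{q-1}\le p\le\dim R_d-C_2d^{n-q}$, the complex*

$$
\Lambda^{p+1}R_d\otimes R_{b+(q-1)d}\to\Lambda^pR_d\otimes R_{b+qd}\to\Lambda^{p-1}R_d\otimes R_{b+(q+1)d}
$$

*has nonzero homology in the middle.*

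*Proof.* We may extend the field to its algebraic closure. In §§2–3 replace divisors by integers (with $A=1$, $P=0$, $B=b$), $H^0(D)$ by $R_D$, and $F$ by $R$. Lemma 2 and its proof are unchanged. Steps 2–4 use only three facts from Step 1: $M$ is finitely generated, $t$ is not a torsion element, and $\lambda(gt^q)$ contains a power of $x_0$. We arrange these as follows.

Choose a homogeneous prime $\mathfrak p$ with $\dim R/\mathfrak p=n+1$, and an element $y\in R_1\setminus\mathfrak p$. Choose $H=\ell\geq 1$ with $b+q\ell\ge0$, and put $g=y^{b+q\ell}$. For $Q=j$ with $0\le j<\ell$, put $t=y^j$.

Let $W\subset R_\ell$ be spanned by a system of parameters. Then $R$ is finite over $T=\operatorname{Sym}W$, and so are its submodules $M$ and $N$. By dimension, $T$ injects into the domain $R/\mathfrak p$, which is therefore a finitely generated torsion-free $T$-module. The images of $t$ and $gt^q$ in it are nonzero, so $t$ is not torsion.

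Construct $\lambda$ on $R/\mathfrak p$ as in Step 1, compose it with $N\to R/\mathfrak p$, and choose the basis of $W$ as before. ∎

### 4.3. The size of the Betti numbers

**Proposition 5.** *In the notation of §3, for $p$ in the range (3),*

$$
\dim K_{p,q}(X,B;L)\ \ge\ \binom{h^0(L)-c-c'-q}{p-c}.
$$

*Consequently, in the setting of Theorem 1, if $p_d/r_d\to\alpha\in(0,1)$ then*

$$
\lim_{d\to\infty}\frac{\log\dim K_{p_d,q}(X,B;L_d)}{r_d}=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha).
$$

*Proof.* The basis vectors $v_j$ with $q+c<j\le\dim V_I$ lie in $V_I\cap V_J$, so they may be reordered freely in Step 3. There are $h^0(L)-c-c'-q$ of them. Each choice $S$ of $p-c$ of them gives a cycle $z_S$ and a basis element $\omega_S$, as in Lemma 2.

If $S'\neq S$, then $\omega_S$ does not occur in $z_{S'}$. So the coefficient of $\omega_S$ in a $k$-linear combination $\sum\gamma_{S'}z_{S'}$ is $\pm\gamma_S(x_1\cdots x_q)^{m-1}gt^q$. If the combination is a boundary, Step 4 forces $\gamma_S=0$. This proves the inequality.

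In the other direction, $\dim K_{p,q}\le\binom{r_d+1}{p}\,h^0(B+qL_d)$. Both $r_d$ and $h^0(B+qL_d)$ have order $d^n$, while $c$ and $c'$ are $O(d^{n-1})$. Stirling's formula applied to the two bounds gives the limit. ∎

For $\mathbf P^n$, the corresponding linear independence was observed in [EEL].
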